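\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{notn}[lem]{Notation}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\wh}{\widehat}

\title[A short proof of a theorem on the $u$-invariant]{A short proof of the
Harbater--Hartmann--Krashen theorem on the $u$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the strong $u$-invariant of a complete discretely
valued field is twice that of its residue field, if the residue characteristic
is not $2$. A quadratic contraction replaces factorization in algebraic groups,
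and Chevalley's extension theorem for valuations replaces resolution of
singularities.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}
%=====================================================================

Little is known in general about how the $u$-invariant changes on passing from
a field to the function field of a curve over it. Over complete discretely
valued fields there is a precise answer, due to Harbater, Hartmann and Krashen
\cite{HHK}. It contains the theorem of Parimala and Suresh \cite{PS} that
function fields of $p$-adic curves have $u$-invariant $8$ for odd $p$. This
paper gives a short proof of their answer, using only textbook results.

The proof in \cite{HHK} has two substantial parts. The first is a
factorization theorem for rational linear algebraic groups. It is proved by
estimates on power series in several variables, builds on the field patching of
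\cite{HH}, and is applied to a Weil restriction of a special orthogonal group.
The second is a local analysis on a regular model with normal crossings, which
requires resolution of singularities for arithmetic surfaces.

Two observations allow us to do without both. First, two nearby points of a
quadric, defined over two patches, can be glued by solving a single equation in
a single unknown. Second, the local input can be reduced to the statement that
one of finitely many functions $1-s_j$ is a square. The functions come from a
pigeonhole argument at each valuation. They define a model of their own, and its
singularities play no role.

\subsection{Results on quadratic forms}
For a field $k$, let $u(k)$ be the supremum of the dimensions of anisotropic
quadratic forms over $k$. The following invariant was introduced in \cite{HHK}.

\begin{dfn}
The \emph{strong $u$-invariant} $u_s(k)$ is the supremum of the numbers
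$2^{-\ell}u(\kappa)$, taken over all finitely generated field extensions
$\kappa/k$ of transcendence degree $\ell\le 1$.
\end{dfn}

We prove the main theorem of that paper (\cite{HHK}, Theorem~4.10), with no
further hypotheses.

\begin{thm*}[Theorem~\ref{main}]
If $K$ is a complete discretely valued field with residue field $k$ and
$\cha k\ne2$, then $u_s(K)=2u_s(k)$.
\end{thm*}

Our argument is tailored to quadrics. We do not reprove the results of
\cite{HHK} on general homogeneous spaces or on central simple algebras.

\subsection{Earlier work}
The theorem also follows from the local-global principle of
Colliot-Th\'el\`ene, Parimala and Suresh \cite{CPS} for discrete valuations,
recently refined in \cite{BGG}. That route uses both \cite{HHK} and resolution
of singularities. Mehmeti \cite{Meh} gave a proof without regular models, by
carrying the factorization theorem over to Berkovich curves and constructing
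suitable affinoid covers. Becher, Daans and Mehmeti \cite{BDM} used her
principle to treat all nondyadic henselian valued fields. Leep's method
\cite{Leep}, based on work of Heath-Brown, is different and concerns $p$-adic
base fields.

Several ingredients below are borrowed. The two patches on the projective line,
and the use of a finite morphism to reach them, come from \cite{HH} and
\cite{HHK}. Patching by splitting Laurent series appears earlier in \cite{HV}.
The plan of first approximating and then correcting by iteration is that of
\cite{HHK}, Theorem~3.2, and our lower bound is essentially \cite{HHK},
Lemma~4.9. Counting by means of Abhyankar's inequality is as in \cite{Meh} and
\cite{BDM}. A passage from valuations to patches was made in \cite{HHKP},
Theorem~2.5, by repeatedly blowing up a regular model. Our use of Chevalley's
theorem is a form of Zariski's compactness argument for spaces of valuations.
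Theorem~\ref{lgp} is a variant of the principles in \cite{CPS} and \cite{Meh}.
What is offered as new is its proof, through Propositions~\ref{glue}
and~\ref{coordinate}. No result of the papers just mentioned is used.

\subsection{Organization of the manuscript}
Section~\ref{decomp} sets up the two patches. Section~\ref{patch} glues
solutions over them and deduces a local-global principle. In
Section~\ref{uinv} we verify the local hypothesis and prove the main theorem.

%=====================================================================
\section{Decomposition of Laurent series}\label{decomp}
%=====================================================================

This section collects the three properties of Laurent series that we need.
Throughout the paper, $T$ is a complete discrete valuation ring with
uniformizer $t$, fraction field $K$, and residue field $k$ of characteristic
not $2$. We fix a $t$-adic absolute value on $K$. A \emph{function field} means
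a finitely generated extension of $K$ of transcendence degree one.

\begin{notn}\label{series}
Let $\Lambda_0$ be the $t$-adic completion of $T[[x^{-1}]][x]$. It consists of
the series $\sum_{\nu\in\Z}c_\nu x^\nu$ with $c_\nu\in T$ and $c_\nu\to0$ as
$\nu\to+\infty$. It is a complete discrete valuation ring with uniformizer $t$,
residue field $k((x^{-1}))$, and absolute value $\max|c_\nu|$. Consider the
subrings
\[
\Lambda_1=\Big\{\sum_{\nu\ge0}c_\nu x^\nu\in\Lambda_0\Big\},
\qquad \Lambda_2=T[[x^{-1}]].
\]
The first is the $t$-adic completion of $T[x]$. Both are Noetherian, and they
are complete with respect to the ideals $I_1=(t)$ and $I_2=(t,x^{-1})$
respectively. Write $E_i$ for the fraction field of $\Lambda_i$, and put
$E=K(x)$. Thus $E\subset E_i\subset E_0$ for $i=1,2$.
\end{notn}

\begin{lem}\label{three}
\begin{enumerate}
\item[(a)] There are $K$-linear maps $p_i:E_0\to E_i$, $i=1,2$, with
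$p_1(h)+p_2(h)=h$ and $|p_i(h)|\le|h|$ for all $h\in E_0$.
\item[(b)] $E_2$ is dense in $E_0$.
\item[(c)] $E_1\cap E_2=E$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $p_1$ keep the terms with $\nu\ge0$ and $p_2$ those with $\nu<0$.
For (b), discard the terms of large positive degree.

For (c), we first show that every nonzero $h\in\Lambda_i$ divides a nonzero
element of $T[x]$ if $i=1$, and of $T[x^{-1}]$ if $i=2$. We may assume
$t\nmid h$. Put $M=\Lambda_i/h\Lambda_i$. Then $M/tM$ is a quotient of $k[x]$
or $k[[x^{-1}]]$ by a nonzero ideal, so it has finite dimension over $k$. Also
$M$ is $t$-adically separated, by Krull's intersection theorem. As $T$ is
complete, these two facts imply that $M$ is a finite $T$-module (\cite{Mat},
Theorem~8.4). So the image of $x$, resp.\ $x^{-1}$, in $M$ is integral over
$T$, which proves the claim.

Hence for $f\in E_1\cap E_2$ there is a nonzero $P\in T[x]$ such that $Pf$ lies
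both in $\Lambda_1$ and in $\Lambda_2[x]$. The series $Pf$ has no terms of
negative degree and only finitely many of positive degree. So $Pf\in T[x]$ and
$f\in E$.
\end{proof}

\begin{notn}\label{patches}
Let $F$ be a function field and let $x\in F$ be transcendental over $K$, so
that $F/E$ is finite. For $i=0,1,2$ put $F_i=F\otimes_EE_i$. This is a
finite-dimensional $E_i$-algebra, and so a finite product of Artinian local
rings. By its \emph{residue fields} we mean its quotients by maximal ideals.

Fix an $E$-basis of $F$ containing $1$. Give $F_0$ and $F_0^m$ the maximum norm
in the resulting coordinates. These spaces are complete, and
$|ab|\le c_0|a||b|$ on $F_0$ for some constant $c_0$. Applying
Lemma~\ref{three} to each coordinate, we obtain $K$-linear maps
$p_i:F_0^m\to F_i^m$ that do not increase norms and whose sum is the identity.
We also find that $F_2$ is dense in $F_0$ and that $F_1\cap F_2=F$.

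An element of $F_i$ is a unit if and only if multiplication by it has nonzero
determinant. It follows that $F_i\cap F_0^\times=F_i^\times$, that $F_0^\times$
is open, and, by Cramer's rule, that inversion is continuous on $F_0^\times$.
\end{notn}

%=====================================================================
\section{Patching and a local-global principle}\label{patch}
%=====================================================================

We first show that solutions of $q=1$ over $F_1$ and $F_2$ yield a solution
over $F$ (Proposition~\ref{glue}). We then show how to choose $x$ so that such
solutions exist (Proposition~\ref{coordinate}). Together these give
Theorem~\ref{lgp}.

In the next two results we use Notation~\ref{patches}, and $q$ is a regular
quadratic form over $F$ of dimension $m\ge2$, with bilinear form
$b(y,z)=q(y+z)-q(y)-q(z)$. The first is the familiar reflection argument from
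the proof of Witt's theorem.

\begin{lem}\label{approx}
Suppose that $y_1\in F_1^m$ and $y_2\in F_2^m$ satisfy $q(y_1)=q(y_2)=1$. Then
$q=1$ has solutions in $F_2^m$ arbitrarily close to $y_1$.
\end{lem}

\begin{proof}
If $q(e)$ is a unit, let $\tau_e(y)=y-b(e,y)q(e)^{-1}e$ be the reflection along
$e$. We claim that $\tau_e\tau_{e'}(y_2)=y_1$ for some $e,e'\in F_0^m$ with
$q(e),q(e')\in F_0^\times$. It suffices to check this over each local factor of
$F_0$. There $q(y_1-y_2)+q(y_1+y_2)=4$, so one of the two summands is a unit.
If it is the first, take $e=y_1-y_2$, and take $e'$ orthogonal to $y_2$ with
$q(e')$ a unit. Such an $e'$ exists because $y_2^\perp$ is regular of rank
$m-1\ge1$. If it is the second, take $e=y_1+y_2$ and $e'=y_2$.

Now replace $e$ and $e'$ by nearby vectors in $F_2^m$. Then
$\tau_e\tau_{e'}(y_2)$ lies in $F_2^m$, solves $q=1$, and is as close to $y_1$
as we wish.
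\end{proof}

The idea of the next proof is that a line through a known point of a quadric
meets the quadric again in a rational point. We look for a line over $F_1$ and
a line over $F_2$ whose second intersection points agree.

\begin{prop}[Gluing]\label{glue}
If $q$ represents $1$ over $F_1$ and over $F_2$, then it represents $1$ over
$F$.
\end{prop}

\begin{proof}
Choose $y_i\in F_i^m$ with $q(y_i)=1$. We keep $y_1$ fixed. By
Lemma~\ref{approx}, we may take $\varepsilon=|y_1-y_2|\le1$ as small as we
like. For $\mu\in F_0$ define
\[
v_1=-p_1\big(\mu(y_1-y_2)\big)\in F_1^m,\qquad
v_2=p_2\big(\mu(y_1-y_2)\big)\in F_2^m.
\]
Since $v_2-v_1=\mu(y_1-y_2)$, we may put
\[
z=\mu y_1+v_1=\mu y_2+v_2 .
\]
Expanding $q(z)$ in these two ways gives
\begin{equation}\label{key}\tag{$*$}
q(z)-(1-\mu)^2=\mu\big(2+b(y_i,v_i)\big)+q(v_i)-1\qquad(i=1,2).
\end{equation}
For $i=1$ the right side equals $2(\mu-\Phi(\mu))$, where
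\[
\Phi(\mu)=\tfrac12\big(1-q(v_1)-\mu\,b(y_1,v_1)\big).
\]

Each $v_i$ is additive in $\mu$, and $|v_i|\le c_0\varepsilon|\mu|$. Moreover
$|y_2|\le\max(|y_1|,1)$. So there is a constant $c$, independent of $y_2$, such
that for $|\mu|,|\mu'|\le1$ we have
\[
|\Phi(\mu)-\tfrac12|\le c\varepsilon,\qquad
|\Phi(\mu)-\Phi(\mu')|\le c\varepsilon|\mu-\mu'|,\qquad
|b(y_i,v_i)|\le c\varepsilon .
\]
Take $\varepsilon$ so small that $c\varepsilon<1$ and that every element within
$c\varepsilon$ of $2$ is a unit of $F_0$. Since $|\frac12|=1$, the map $\Phi$
is a contraction of the closed unit ball of $F_0$. Let $\mu$ be its fixed
point. Then $\mu\ne1$, because $|\mu-\frac12|<1$.

For this $\mu$, both sides of \eqref{key} vanish for $i=1$, and therefore also
for $i=2$. Hence
\[
\mu=\frac{1-q(v_i)}{2+b(y_i,v_i)}\in F_i
\qquad\text{and}\qquad z=\mu y_i+v_i\in F_i^m
\]
for both values of $i$. As $F_1\cap F_2=F$, we get $\mu\in F$ and $z\in F^m$.
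Finally $q\big(z/(1-\mu)\big)=1$.
\end{proof}

We will use two standard cases of Hensel's lemma. Let $B$ be a ring containing
$\frac12$ that is complete with respect to an ideal $J$. Then idempotents of
$B/J$ lift to $B$. Also, if a power of $s\in B$ lies in $J$, then $1-s$ is the
square of a unit, by the binomial series.

A valuation $w$ on a function field, of any rank, \emph{dominates} $T$ if its
valuation ring contains $T$ and $w(t)>0$.

\begin{prop}[Choice of a coordinate]\label{coordinate}
Let $F$ be a function field and let $S\subset F^\times$. Suppose that for every
valuation $w$ on $F$ dominating $T$, some $s\in S$ has $w(s)>0$. Then there is
an $x\in F$, transcendental over $K$, with the following property: for each
residue field $L$ of $F_1$ or $F_2$, there is an $s\in S$ such that $1-s$ is a
square in $L$.
\end{prop}

\begin{proof}
\emph{Step 1: finitely many elements of $S$ suffice.}
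By Chevalley's extension theorem (\cite{EP}, Theorem~3.1.1), any prime ideal of
a subring $R\subset F$ is the contraction of the maximal ideal of a valuation
ring of $F$ containing $R$. Take $R=T[1/s:s\in S]$. If $t$ lay in a prime ideal
of $R$, we would obtain a valuation $w$ dominating $T$ with $w(s)\le0$ for all
$s\in S$. So $t$ is a unit of $R$. That is,
\begin{equation}\label{unit}\tag{$**$}
1=t\,P(1/s_1,\dots,1/s_r)
\end{equation}
for some $s_1,\dots,s_r\in S$ and some polynomial $P$ over $T$.

Put $F'=K(s_1,\dots,s_r)$. If $F'/K$ is finite, then $F'$ is complete, and by
\eqref{unit} some $s_j$ lies in the maximal ideal of its valuation ring. Then
$1-s_j$ is a square in $F$, and any transcendental $x$ will do. So assume that
$F'$ has transcendence degree one over $K$.

\smallskip
\emph{Step 2: construction of $x$.}
Let $\wh X\subset\PP^r_T$ be the reduced closure of the image of the $F$-point
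\[
(Y_0:Y_1:\dots:Y_r)=(1:1/s_1:\dots:1/s_r).
\]
It is integral, flat and projective over $T$, with function field $F'$. The
fibers of a flat projective family have constant dimension (\cite{Har},
Corollary~III.9.10), so the closed fiber $X$ has dimension one. For
$1\le j\le r$, let $U_j\subset\wh X$ be the open set $Y_j\ne0$. The function
$s_j=Y_0/Y_j$ is regular on $U_j$. Homogenizing \eqref{unit} gives an identity
$Y_0^d=tP^*(Y_0,\dots,Y_r)$ on $\wh X$, with $d\ge1$. Hence $U_1,\dots,U_r$
cover $X$, and $s_j^d\in t\,\mathcal O(U_j)$.

Let $\Sigma$ be the union of the boundaries in $X$ of the open sets
$U_j\cap X$. It is closed and contains no generic point of $X$, so it is
finite. By homogeneous prime avoidance, there is a form
$g_0\in T[Y_0,\dots,Y_r]$ of positive degree that vanishes on $\Sigma$ but at
no generic point of $X$. Likewise there is a form $g_1$ of positive degree that
vanishes at none of the finitely many zeros of $g_0$ on $X$. Passing to powers,
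we may assume that the two degrees agree.

The forms $g_0,g_1$ have no common zero on $X$, and hence none on the proper
$T$-scheme $\wh X$. They define a morphism $\wh X\to\PP^1_T$, under which the
preimages of the two standard charts are the affine open sets
\[
\Spec A_1=\{g_0\ne0\},\qquad \Spec A_2=\{g_1\ne0\}.
\]
This morphism is proper and affine, so it is finite. Put $x=g_1/g_0\in F'$.
Then $A_1$ is finite over $T[x]$, and $A_2$ is finite over $T[x^{-1}]$. As
$A_1$ has fraction field $F'$, the element $x$ is transcendental over $K$.

\smallskip
\emph{Step 3: extraction of a square root.}
Let $i\in\{1,2\}$ and let $L$ be a residue field of $F_i$. Let $B\subset L$ be
the subring generated by $\Lambda_i$ and $A_i$. It is a domain and a finite
$\Lambda_i$-module, so it is complete with respect to $I_iB$. Therefore
$Z=\Spec(B/I_iB)$ contains all closed points of $\Spec B$. It is also
connected, since idempotents lift.

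Consider the morphism $h:\Spec B\to\Spec A_i\subset\wh X$. It maps $Z$ into
$X$, and we claim that $h(Z)$ lies in a single $U_j$. If $i=1$, the connected
set $h(Z)$ misses $\Sigma$, so it is contained in any $U_j$ that it meets. If
$i=2$, then $g_0/g_1=x^{-1}\in I_2$. So $h(Z)$ lies in the finite discrete set
of zeros of $g_0$ on $X$, and is a single point. This proves the claim.

The open set $h^{-1}(U_j)$ contains all closed points, so it is the whole of
$\Spec B$. Thus $s_j\in B$ and $s_j^d\in tB\subset I_iB$. By Hensel's lemma,
$1-s_j$ is a square in $B$, and so in $L$.
\end{proof}

\begin{thm}[Local-global principle]\label{lgp}
Let $\varphi=\langle a_0,\dots,a_m\rangle$ be a regular quadratic form over a
function field $F$, with $m\ge2$. Suppose that for every valuation $w$ on $F$
dominating $T$ there are a vector $z\in F^{m+1}$ and an index $j$ with
\[
w(\varphi(z))>w(a_jz_j^2).
\]
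Then $\varphi$ is isotropic over $F$.
\end{thm}

\begin{proof}
After scaling, $\varphi=\langle-1\rangle\perp q$ with $\dim q=m$. Suppose that
$\varphi$ is anisotropic. For each $w$, choose $z$ and $j$ as in the hypothesis
and put $s_w=\varphi(z)/(a_jz_j^2)$. Then $s_w\in F^\times$ and $w(s_w)>0$. In
particular $s_w\ne1$. The form $\varphi$ is isotropic over any extension field
containing a square root of $1-s_w$, since multiplying $z_j$ by that square
root turns $z$ into a nontrivial zero.

Choose $x$ by applying Proposition~\ref{coordinate} to the set of all $s_w$.
For $i=1,2$, the form $\varphi$ is then isotropic over every residue field of
$F_i$. Equivalently, $q$ represents $1$ over every such field (\cite{Lam},
Corollary~I.3.5). So there is a $y\in F_i^m$ for which $1-q(y)$ is nilpotent.
Then $q(y)$ is the square of a unit, and so $q$ represents $1$ over $F_i$. By
Proposition~\ref{glue}, $q$ represents $1$ over $F$. Hence $\varphi$ is
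isotropic, a contradiction.
\end{proof}

%=====================================================================
\section{The $u$-invariant}\label{uinv}
%=====================================================================

It remains to check the hypothesis of Theorem~\ref{lgp} for forms of large
dimension, and to supply the lower bound. We use Abhyankar's inequality
(\cite{EP}, Theorem~3.4.3). It says that for an extension of valued fields, the
transcendence degree of the residue field extension plus the rational rank of
the quotient of the value groups is at most the transcendence degree of the
extension.

\begin{lem}\label{local}
Let $\varphi=\langle a_0,\dots,a_m\rangle$ be a regular form of dimension
greater than $4u_s(k)$ over a function field $F$. Let $w$ be a valuation on $F$
dominating $T$. Then $w(\varphi(z))>w(a_jz_j^2)$ for some $z\in F^{m+1}$ and
some $j$.
\end{lem}

\begin{proof}
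Let $\Gamma$ be the value group of $w$, let $\kappa$ be its residue field, and
let $\ell$ be the transcendence degree of $\kappa/k$. By Abhyankar's
inequality, $\ell\le1$ and $\Gamma$ has rational rank at most $2-\ell$. Since
$\Gamma$ is torsion-free, elements that are independent in $\Gamma/2\Gamma$ are
independent over $\Z$. So $|\Gamma/2\Gamma|\le2^{2-\ell}$. Also
$u(\kappa)\le2^\ell u_s(k)$, because each form over $\kappa$ is defined over a
finitely generated subextension of $\kappa/k$.

By the pigeonhole principle, there is a set $J$ of more than $u(\kappa)$
indices such that the values $w(a_j)$, $j\in J$, agree modulo $2\Gamma$. Choose
$a,c_j\in F^\times$ with $w(a_jc_j^2)=w(a)$ for all $j\in J$. The diagonal form
over $\kappa$ whose entries are the residues of the $a_jc_j^2/a$ has a
nontrivial zero. Lift it to a vector $(\zeta_j)_{j\in J}$ over the valuation
ring. Put $z_j=c_j\zeta_j$ for $j\in J$, and $z_j=0$ otherwise. Then
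$w(\varphi(z))>w(a)=w(a_jz_j^2)$ for any $j\in J$ such that $\zeta_j$ is a unit.
\end{proof}

\begin{lem}\label{lower}
If a field $M$ has a discrete valuation with residue field $\kappa$ and
$\cha\kappa\ne2$, then $u(M)\ge2u(\kappa)$.
\end{lem}

\begin{proof}
Lift an anisotropic diagonal form over $\kappa$ to a diagonal form $\psi$ over
the valuation ring. On nonzero vectors, $\psi$ takes nonzero values of even
valuation. So $\psi\perp\pi\psi$ is anisotropic, where $\pi$ is a uniformizer.
\end{proof}

\begin{thm}\label{main}
Let $K$ be a complete discretely valued field with residue field $k$ of
characteristic not $2$. Then $u_s(K)=2u_s(k)$.
\end{thm}

\begin{proof}
For the upper bound we may assume that $n=u_s(k)$ is finite. Note that $n\ge1$.
Let $F$ be a function field. An anisotropic form over $F$ is regular and can be
diagonalized. By Lemma~\ref{local} and Theorem~\ref{lgp}, its dimension cannot
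exceed $4n$. Thus $u(F)\le4n$. If $K'/K$ is finite, then Lemma~\ref{lower}
gives $2u(K')\le u(K'(x))\le4n$. Hence $u_s(K)\le2n$.

For the lower bound, let $\kappa/k$ be finitely generated of transcendence
degree $\ell\le1$. Put $R=T$ if $\ell=0$, and $R=T[x]_{(t)}$ if $\ell=1$. Then
$\kappa$ is obtained from $R/tR$ by finitely many simple algebraic extensions.
If $f\in R[y]$ is a monic lift of the minimal polynomial of the first of these,
then $R[y]/(f)$ is again a discrete valuation ring with uniformizer $t$.
Repeating this step, we reach a discretely valued field $M$ with residue field
$\kappa$ that is finitely generated of transcendence degree $\ell$ over $K$. By
Lemma~\ref{lower},
\[
2u(\kappa)\le u(M)\le2^\ell u_s(K).
\]
Taking the supremum over $\kappa$ gives $2u_s(k)\le u_s(K)$.
\end{proof}

\begin{cor}[Parimala--Suresh]
Let $p$ be odd and let $K$ be a finite extension of $\Q_p$. Then $u(F)=8$ for
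every function field $F$ over $K$.
\end{cor}

\begin{proof}
Finite fields of odd characteristic have $u$-invariant $2$, and one-variable
function fields over them have $u$-invariant $4$ (\cite{Lam}, Section~XI.6). So
$u_s(k)=2$, and $u(F)\le8$ by Theorem~\ref{main}. The field $F$ has a discrete
valuation whose residue field is finite over $K$. Two applications of
Lemma~\ref{lower} now give $u(F)\ge8$.
\end{proof}

\end{document}
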